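# The exact domain of the *R*-matrix action at roots of 1, and links with flat *G*-connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Gavarini, the $R$-matrix action on the unrestricted quantum group at an odd $\ell$-th root of 1 becomes rational once certain $2\ell$-th roots are adjoined. For every semisimple $\mathfrak g$ of rank $n$ we determine exactly what must be adjoined: the square roots of $n$ explicit polynomials, and their inverses. The resulting covering is independent of $\ell$, the action is biregular on it, and no smaller covering works. On a quotient we obtain a birational braid group action with no covering at all. We then construct, for every simply connected semisimple $G$, a quantum invariant of knots equipped with a representation of their group into $G$, defined up to a root of 1.

## § 1 Definitions

**1.1 Root data.** Let $G$ be a simply connected complex semisimple group of rank $n$, with Lie algebra $\mathfrak g$, opposite Borel subgroups $B_\pm=TN_\pm$ and Weyl group $W$. We write $Q\subseteq P$ for the root and weight lattices, $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, $\rho=\sum\omega_i$, and $N$ for the number of positive roots. The invariant form is $(\alpha_i,\alpha_j)=d_ia_{ij}$, with $d_i\in\{1,2,3\}$ minimal.

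Throughout, $\ell\ge1$ is odd and prime to the $d_i$, and $\varepsilon$ is a primitive $\ell$-th root of 1. Coprimality only matters in type $G_2$. It is the usual hypothesis for the quantum Frobenius map; [Ga] asks instead for $\ell>\max d_i$ or $\ell=1$.

**1.2 Quantum groups** (cf. [DP], [Ja], [Lu]). Let $U_q$ be the quantum group over $\mathbb C(q)$ generated by $E_i,F_i,L_\mu$ $(\mu\in P)$. We put $K_i=L_{\alpha_i}$, $q_\alpha=q^{(\alpha,\alpha)/2}$, $q_i=q_{\alpha_i}$, and use the coproduct
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta L_\mu=L_\mu\otimes L_\mu .$$
The adjoint action is $\operatorname{ad}(x)u=\sum x_{(1)}uS(x_{(2)})$. If $u$ has weight $\gamma\in Q$ and $m=\langle\gamma,\alpha_i^\vee\rangle$, then
$$\operatorname{ad}(E_i)u=E_iu-q_i^{m}uE_i,\qquad \operatorname{ad}(F_i)u=q_i^{-m}F_iK_iu-uF_iK_i. \tag{1.1}$$

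Let $\mathcal O$ be the local ring of $\mathbb C[q]$ at $q=\varepsilon$. We need two $\mathcal O$-subalgebras of $U_q$.

- $\mathcal U^{res}$ is generated by the $K_i^{\pm1}$ and the divided powers $E_i^{(k)},F_i^{(k)}$. It contains the divided powers of all root vectors.
- $\mathcal U$ is generated by the $L_\mu$, $\bar E_\alpha=(q_\alpha-q_\alpha^{-1})E_\alpha$ and $\bar F_\alpha=(q_\alpha-q_\alpha^{-1})F_\alpha$. It is a Hopf algebra with a PBW basis.

The specialization $U=\mathcal U/(q-\varepsilon)\mathcal U$ is a domain. The elements $x_\alpha=\bar E_\alpha^\ell$, $y_\alpha=\bar F_\alpha^\ell$, $z_\mu=L_\mu^\ell$ generate a central Hopf subalgebra $Z_0$, which is polynomial in the $x_\alpha,y_\alpha$ and Laurent in the $z_{\omega_i}$. The $Z_0$-module $U$ has a finite basis of weight vectors. Commutators of lifts, divided by $q-\varepsilon$, make $Z_0$ a Poisson algebra.

For a lattice $Q\subseteq M\subseteq P$, let $U^M\subseteq U$ be the Hopf subalgebra in which only $\mu\in M$ is allowed. We set $A=U\otimes U$, $A^M=U^M\otimes U^M$ and $A_0=Z_0\otimes Z_0$.

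**1.3 The $R$-matrix action.** We grade tensor squares by the height of the weight of the first factor. A hat denotes the completion consisting of series $\sum_{k\ge k_0}w_k$ with $\deg w_k=k$. Thus $\widehat A$ is a domain, and $\widehat A=\widehat A_0\otimes_{A_0}A$.

The universal $R$-matrix of $U_h(\mathfrak g)$ is $R=\Theta\,\Pi$. Here $\Pi$ acts by $q^{-(\lambda,\mu)}$ on a product of vectors of weights $\lambda,\mu$, and, for a suitable convex order,
$$\Theta=\prod_{\alpha>0}\ \sum_{k\ge0}(-1)^kq_\alpha^{-k(k-1)/2}\,E_\alpha^{(k)}\otimes\bar F_\alpha^k . \tag{1.2}$$
It satisfies $(\Delta\otimes\mathrm{id})R=R_{13}R_{23}$, $(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}$ and the Yang–Baxter equation. For $u$ of weight $\gamma$, the automorphism $\mathcal R^{(0)}=\operatorname{Ad}\Pi$ sends $u\otimes1$ to $u\otimes L_{-\gamma}$ and $1\otimes u$ to $L_{-\gamma}\otimes u$.

Following [Re] and [Ga], the *$R$-matrix action* is the automorphism $\mathcal R=\operatorname{Ad}\Theta\circ\mathcal R^{(0)}$ of $\widehat{U_q\otimes U_q}$. It satisfies $\mathcal R\circ\Delta=\Delta^{op}$.

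**1.4 Earlier results.** The action specializes at $q=\varepsilon$, and $\operatorname{Spec}Z_0$ is the Poisson group $H$ dual to $G$. Theorems 4.3–4.5 of [Ga] make the specialized action birational on ramified coverings. These are obtained by adjoining radicals $(1-x_\alpha\otimes y_\alpha)^{1/2\ell}$, one root at a time; on $Z_0$ square roots suffice.

On the formal group, the action is the Weinstein–Xu braiding ([WX], [EGH]). In rank one, rational formulas at roots of 1 are given in [KR2] (cf. also [CMMS], [MR]). For generic $q$ there are cluster descriptions ([SS], [Ip]), and quasi-determinant formulas in type $A$ due to Tsuboi [Ts], who notes that square roots appear beyond $\mathfrak{sl}_2$. The new points in § 3 are the exact domain, the biregularity and the minimality, at roots of 1 and in all types. Earlier work on links is discussed in 5.1.

## § 2 Some adjoint calculus

**Lemma 2.1** (cf. [DL]). *$\mathcal U$ is stable under $\operatorname{ad}(\mathcal U^{res})$. Hence $\mathcal U^{res}$ acts on $U$.*

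*Proof.* Over $\mathcal O$, the algebra $\mathcal U^{res}$ is generated by elements of $\mathcal U$ together with the $E_i^{(\ell)},F_i^{(\ell)}$. Up to units, the latter are $\bar E_i^\ell/(q-\varepsilon)$ and $\bar F_i^\ell/(q-\varepsilon)$. Let $\mathsf l,\mathsf r$ be left and right multiplication by $J=\bar E_i$, resp. $J=\bar F_iK_i$. By (1.1),
$$\operatorname{ad}(\bar E_i^\ell)u=\prod_{s=0}^{\ell-1}(\mathsf l-q_i^{m+2s}\mathsf r)\,u,\qquad \operatorname{ad}(\bar F_i^\ell)u=\prod_{s=0}^{\ell-1}(q_i^{-m+2s}\mathsf l-\mathsf r)\,u. \tag{2.1}$$
At $q=\varepsilon$ both products equal $\mathsf l^\ell-\mathsf r^\ell$, which vanishes on $U$ because $J^\ell$ is central. $\square$

By (1.2) we can write $\Theta=\sum_jE^j\otimes F^j$, where $E^j\in\mathcal U^{res}$ has weight $\beta_j$ and $F^j$ is a monomial in the $\bar F_\alpha$ of weight $-\beta_j$. Since $E_\alpha^{(k)}\otimes\bar F_\alpha^k=\bar E_\alpha^k\otimes F_\alpha^{(k)}$, we can also write $\Theta^{-1}=\sum_j\tilde E^j\otimes\tilde F^j$, with $\tilde E^j\in\mathcal U$ and $\tilde F^j\in\mathcal U^{res}$ of weights $\pm\tilde\beta_j$.

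**Proposition 2.2.** *For $u$ of weight $\gamma$,*
$$\mathcal R(u\otimes1)=\sum_j\operatorname{ad}(E^j)u\otimes F^jL_{-\gamma},\qquad \mathcal R^{-1}(1\otimes u)=\sum_jL_{\gamma-\tilde\beta_j}\tilde E^j\otimes\operatorname{ad}(\tilde F^j)u. \tag{2.2}$$
*Consequently $\mathcal R$ specializes to an automorphism of $\widehat A$, again written $\mathcal R$, for which (2.2) holds.*

*Proof.* From $(\Delta\otimes\mathrm{id})R=R_{13}R_{23}$ and $(S\otimes\mathrm{id})R=R^{-1}$ we get
$$R(u\otimes1)R^{-1}=(\operatorname{ad}\otimes\,\mathrm{id})(R)(u\otimes1).$$
From $(\mathrm{id}\otimes\Delta)R^{-1}=R_{12}^{-1}R_{13}^{-1}$ and $(\mathrm{id}\otimes S)R^{-1}=R$ we get
$$R^{-1}(1\otimes u)R=(\mathrm{id}\otimes\operatorname{ad})(R^{-1})(1\otimes u).$$
These are the formulas (2.2).

Since $1\otimes u=\sum(Su_{(1)}\otimes1)\Delta u_{(2)}$, the algebra $\mathcal U\otimes\mathcal U$ is generated by $\mathcal U\otimes1$ and $\Delta\mathcal U$. Likewise it is generated by $1\otimes\mathcal U$ and $\Delta^{op}\mathcal U$. By Lemma 2.1, $\mathcal R^{\pm1}$ therefore preserve its completion. $\square$

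For homogeneous $w$, the series $\mathcal R(w)$ is $\mathcal R^{(0)}(w)$ plus terms of higher degree.

**2.3 Finite and even elements.** Call an element of $U$ *finite* if it has a lift in $\mathcal U$ generating a finite-dimensional $\operatorname{ad}(U_q)$-module. Finite elements form a subalgebra. For finite $u$, both sums in (2.2) are finite, and so lie in $A$.

By Joseph and Letzter [JL], $L_{-2\lambda}$ is finite for dominant $\lambda$. Applying (1.1) to $L_{-2\omega_i}$, we see that
$$\Sigma=\{\,L_{-2\omega_i},\ \bar E_iL_{-2\omega_i},\ \bar F_iK_iL_{-2\omega_i}\mid 1\le i\le n\,\}$$
consists of finite elements. The coproduct formulas give $\Delta\Sigma\subset U\otimes\mathbb C\Sigma$. Moreover,
$$U\text{ is generated by }Z_0\text{ and }\Sigma. \tag{2.3}$$
Indeed, for $\ell=1$ we have $U=Z_0$. For $\ell>1$ the $E_i,F_i,L_\mu$ generate $U$, and $L_{\pm\omega_i}=z_{\omega_i}L_{-2\omega_i}^{(\ell\mp1)/2}$.

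Consider a PBW monomial with Cartan factor $L_\mu$ and $F$-part of weight $-\beta$. Call it *even* if $\mu\equiv\beta\bmod 2P$, and use the same word for linear combinations of such monomials. In $U_q$ the even elements form the subalgebra generated by $\Sigma$ and the $L_{2\omega_i}$. This subalgebra is $\operatorname{ad}$-stable by (1.1). It also follows that, for even $u\in U$, the element $uz_{-2k\rho}$ is finite when $k$ is large.

**2.4 Coordinates on $H$.** We realize $H$ as the subgroup of $B_+\times B_-$ consisting of the pairs
$$h=(h_+,h_-)=\big(z(h)\,n_+(h),\ n_-(h)\,z(h)^{-1}\big),\qquad z(h)\in T,\quad n_\pm(h)\in N_\pm .$$
Lusztig's Frobenius map [Lu] sends $E_\alpha^{(\ell k)},F_\alpha^{(\ell k)}$ to $e_\alpha^k/k!,\ f_\alpha^k/k!$, where $e_\alpha,f_\alpha\in\mathfrak g$ are root vectors. It kills the other divided powers. The formulas
$$\mu(z)=z_\mu,\qquad n_+=\Big(\prod_\alpha\exp(-y_\alpha e_\alpha)\Big)^{-1},\qquad n_-=\prod_\alpha\exp(-x_\alpha f_\alpha),$$
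with the order of (1.2), identify $\operatorname{Spec}Z_0$ with $H$ as varieties. Put $\Lambda^+=zn_+$ and $\Lambda^-=n_-z^{-1}$; these are points of $G$ with values in $Z_0$. A subscript 1 or 2 places their coefficients in that factor of $A_0$.

The next lemma specializes the familiar $L$-operator identities (cf. [Ts]).

**Lemma 2.5.** *The identification $\operatorname{Spec}Z_0=H$ is an isomorphism of groups, and $\mathcal R(\Lambda_1^-\Lambda_2^+)=\Lambda_2^+\Lambda_1^-$.*

*Proof.* Place in an auxiliary position 0 the Weyl module of $\mathcal U^{res}$ of highest weight $\ell\lambda$. By (1.2), $R_{01}^{-1}$ and $R_{10}$ are matrices with entries in $\mathcal U$. Applying $\Delta$ to their entries gives $R_{01}^{-1}R_{02}^{-1}$ and $R_{10}R_{20}$. The Yang–Baxter equation $R_{10}R_{12}R_{02}=R_{02}R_{12}R_{10}$ reads
$$\mathcal R(R_{10}R_{02}^{-1})=R_{02}^{-1}R_{10}.$$
Now set $q=\varepsilon$, and pass to the quotient of the Weyl module given by the Frobenius pull-back of the simple $G$-module of highest weight $\lambda$. By (1.2), $R_{01}^{-1}$ becomes $\Lambda^+$ and $R_{10}$ becomes $\Lambda^-$. As $\lambda$ is arbitrary, both claims follow. $\square$

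## § 3 The domain of the *R*-matrix action

**3.1 The crossing variety.** Define a closed subscheme of $H^4$ by
$$X=\{\,(a,b;a',b')\mid ab=b'a',\quad a_-b_+=b'_+a'_-\,\},$$
with projections $p=(a,b)$ and $p'=(a',b')$ to $H\times H$. It does not depend on $\ell$. For $SL_2$ these equations appear in [CMMS].

Let $\mathsf m_i\in\mathbb C[G]$ be the principal minors, defined by $\mathsf m_i(n_-tn_+)=\omega_i(t)$. The cell $B_-B_+$ is the set where none of them vanishes. Put
$$D_i(a',b')=\mathsf m_i\big(n_+(b')\,n_-(a')\big),\qquad D=D_1\cdots D_n .$$
Each $D_i\in A_0$ is a polynomial in the $x_\alpha\otimes1$ and $1\otimes y_\alpha$, equal to 1 plus terms of positive degree. For $\mathfrak{sl}_2$ we have $D=1-x\otimes y$.

**Lemma 3.2.** *Let $\theta_\mu=\mu\big(z(a')z(a)^{-1}\big)\in\mathbb C[X]$. Via $p'$,*
$$\mathbb C[X]=A_0[D^{-1}][\theta_{\omega_1},\dots,\theta_{\omega_n}]\big/(\theta_{\omega_i}^2-D_i),$$
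*and this ring is a domain. Thus $X$ is smooth and irreducible. The maps $p'$ and $p$ are étale coverings, with group $(\mathbb Z/2)^n$, of $\{b'_+a'_-\in B_-B_+\}$ and $\{a_-b_+\in B_+B_-\}$ respectively.*

*Proof.* We work with points over any commutative $\mathbb C$-algebra, and fix $(a',b')$. The second equation forces a factorization $b'_+a'_-=n_-tn_+$, and then $\omega_i\big(t\,z(a')z(b')^{-1}\big)=D_i$.

Put $\theta=z(a')z(a)^{-1}$. The torus parts of the equations say that $z(b)=z(b')\theta$ and $\theta^2=t\,z(a')z(b')^{-1}$. Each such $\theta$ gives exactly one solution:
$$a_-=n_-z(a)^{-1},\quad b_+=z(b)n_+,\quad a_+=b'_+a'_+b_+^{-1},\quad b_-=a_-^{-1}b'_-a'_- .$$
This proves the presentation. The argument for $p$ is symmetric.

By Kummer theory, it remains to show that no nonempty product $\prod_{i\in I}D_i$ is a square in the factorial ring $A_0$. Choose $j\in I$ and restrict to the line $n_-(a')=\exp f_j$, $n_+(b')=\exp(se_j)$, $z(a')=z(b')=1$. The product becomes $1+s$, which is not a square. $\square$

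We embed $\mathbb C[X]$ in $\widehat A_0$ by sending $\theta_{\omega_i}$ to the binomial series $D_i^{1/2}$. This map is injective, because $\mathbb C[X]$ is a domain integral over $A_0[D^{-1}]$. Since $A$ is free over $A_0$, the pull-back $p'^*A=\mathbb C[X]\otimes_{A_0}A$ becomes the subalgebra $A[D_1^{\pm1/2},\dots,D_n^{\pm1/2}]$ of $\widehat A$.

**Theorem 3.3.** *The $R$-matrix action maps $A$ into $A[D_1^{\pm1/2},\dots,D_n^{\pm1/2}]$, and its restriction to $A_0$ is $p^*\colon A_0\to\mathbb C[X]$. It induces an isomorphism*
$$p^*A\ \xrightarrow{\ \sim\ }\ p'^*A$$
*of bundles of algebras over the whole of $X$, carrying $\Delta$ to $\Delta^{op}$. The maps $p$ and $p'$ induce the same Poisson structure on $X$.*

*Proof.* Let $C$ be the centre of $\widehat A$. It contains $A_0$, hence also $\mathcal R(A_0)$. So $\mathcal R|_{A_0}$ and the inclusion of $A_0$ are two $C$-valued points $(a,b)$ and $(a',b')$ of $H\times H$. The identity $\mathcal R\Delta=\Delta^{op}$ gives $ab=b'a'$, and Lemma 2.5 gives $a_-b_+=b'_+a'_-$.

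We thus have a homomorphism $\mathbb C[X]\to C$. It sends $\theta_{\omega_i}$ to $(z_{\omega_i}\otimes1)\,\mathcal R(z_{\omega_i}\otimes1)^{-1}$, which is a square root of $D_i$ with lowest term 1. As $C$ is a domain, this homomorphism is the embedding fixed above. Therefore $\mathcal R|_{A_0}=p^*$, and in particular
$$\mathcal R(z_\mu\otimes1)=\theta_{-\mu}\,(z_\mu\otimes1). \tag{3.1}$$

By (2.3), $A$ is generated by $A_0$, $\Sigma\otimes1$ and $\Delta U$. The last two sets are mapped into $A$. Hence $\mathcal R(A)\subseteq p'^*A$, and $f\otimes w\mapsto f\,\mathcal R(w)$ is a homomorphism of $\mathbb C[X]$-algebras $p^*A\to p'^*A$.

Its image contains $\mathbb C[X]$ and $\Delta^{op}U$. It also contains $1\otimes\Sigma$, because $\mathcal R^{-1}(1\otimes\Sigma)\subset A$. By (2.3) the map is onto. A surjection between free modules of the same finite rank is bijective.

Finally, the Poisson bracket extends to $\widehat A_0$ by the same commutator formula, and $\mathbb C[X]$ is a Poisson subalgebra. As in [Ga], $\mathcal R$ preserves brackets because it is the specialization of an algebra automorphism. $\square$

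The theorem is sharp, for every lattice.

**Theorem 3.4.** *The subalgebra of $\widehat A$ generated by $A^M$ and $\mathcal R(A^M)$ is exactly $A^M[\theta_\mu:\mu\in M]$. It is free over $A^M[D^{-1}]$ of rank $[M:M\cap2P]$.*

*Thus the whole divisor $D=0$ must be removed, and the least covering on which $\mathcal R|_{A^M}$ is rational has degree $[M:M\cap 2P]$, whatever $\ell$ is. This degree is $2^n$ for $M=P$. It is 1 if and only if $\mathfrak g=\mathfrak{sl}_2^{\oplus n}$ and $M=Q$.*

*Proof.* By (3.1) the subalgebra contains every $\theta_\mu$ with $\mu\in M$, including $\theta_{-2\rho}=D^{-1}$.

Conversely, since $\ell$ is odd, each PBW monomial of $U^M$ is the product of some $z_\mu$, $\mu\in M$, and an even monomial. By 2.3 it can then be written $z_{\mu'}u$, with $\mu'\in M$ and $u\in U^M$ finite. By (2.2) and (3.1), $\mathcal R(U^M\otimes1)\subseteq A^M[\theta_\mu:\mu\in M]$. This suffices, as $U^M\otimes1$ and $\Delta U^M$ generate $A^M$.

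The rank is read off from Lemma 3.2. The inclusion $M\subseteq2P$ forces every Cartan integer to be even, and in that case $Q=2P$. $\square$

**Remark 3.5.** The $\ell$-th roots used in [Ga] are therefore superfluous. For example, in $\mathfrak{sl}_2$ formula (2.2) gives
$$\mathcal R(K^{-1}\otimes1)=(1-\varepsilon^{-1}\bar E\otimes\bar F)(K^{-1}\otimes1).$$
On the other hand, the "2-fold" covering of [Ga, Theorem 4.4] must be understood as one obtained by square roots: its degree is at least $2^n$.

**3.6 Fibres.** For $a\in H$ with maximal ideal $\mathfrak m_a\subset Z_0$, put $U_a=U/\mathfrak m_aU$. At every point $\mathbf x=(a,b;a',b')$ of $X$, Theorem 3.3 gives an isomorphism $\mathcal R_{\mathbf x}\colon U_a\otimes U_b\to U_{a'}\otimes U_{b'}$. By construction,
$$\mathcal R_{\mathbf x}[w]=[\mathcal R(w)]\quad\text{whenever } w\in A \text{ and }\mathcal R(w)\in A. \tag{3.2}$$
We write $\mathcal B$ and $\mathcal B_{\mathbf x}$ for $\mathcal R$ and $\mathcal R_{\mathbf x}$ followed by the flip of the two factors.

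## § 4 The braid group action without coverings

**4.1 Descent to $G$.** The map $\pi(h)=h_+h_-^{-1}$ is an étale covering of $G^0=B_+B_-$ by $H$. Its group is $\Gamma=\{s\in T\mid s^2=1\}$, embedded diagonally in $H$ and acting on the right.

Let $h_W,h_S,h_E,h_N\in H$ have images $g_W,g_S,g_E,g_N$. Substituting in 3.1 gives
$$(h_W^{-1}h_S,\ h_S^{-1}h_E;\ h_N^{-1}h_E,\ h_W^{-1}h_N)\in X\iff g_N=g_W\,g_S^{-1}g_E . \tag{4.1}$$
Accordingly, let the generator $\sigma_j$ of the braid group $\mathrm{Br}_m$ act on $(g_0,\dots,g_m)\in G^{m+1}$ by replacing $g_j$ with $g_{j-1}g_j^{-1}g_{j+1}$. This is Artin's action on the quotients $g_jg_{j-1}^{-1}$.

For $s,t\in\Gamma$ define an automorphism $\phi_{s,t}$ of $\mathcal U$, and hence of $U$, by
$$E_i\mapsto\alpha_i(s)E_i,\qquad F_i\mapsto\alpha_i(t)F_i,\qquad L_\mu\mapsto\mu(st)L_\mu .$$
Regard $s$ as the character of $U$ that kills root vectors and sends $L_\mu$ to $\mu(s)$. Then $\phi_{s,t}=(s\otimes\mathrm{id}\otimes t)\Delta^{(2)}$, where $\Delta^{(2)}=(\Delta\otimes\mathrm{id})\Delta$. Hence $\phi_{s,t}$ identifies $U_a$ with $U_{sat}$, and
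$$(\phi_{s,t}\otimes\phi_{t,s'})\Delta=\Delta\phi_{s,s'}.$$
It multiplies an even element of weight $\gamma$ by $\gamma(s)$.

Consider the bundle of algebras over $H^{m+1}$ with fibre $\bigotimes_{j=1}^mU_{h_{j-1}^{-1}h_j}$. The group $\Gamma^{m+1}$ acts on it through $\bigotimes_j\phi_{s_{j-1},s_j}$. It therefore descends to a bundle of algebras $\mathcal E_m$ over $(G^0)^{m+1}$.

**Theorem 4.2.** *The maps $\mathcal B_{\mathbf x}$ lift the action of $\mathrm{Br}_m$ on $G^{m+1}$ to an action on $\mathcal E_m$ by birational automorphisms. The lift of $\sigma_j$ is biregular over each point $\mathbf g$ such that $\mathbf g$ and $\sigma_j\mathbf g$ both lie in $(G^0)^{m+1}$. The braid relations hold at every point where all their terms are defined.*

*Proof.* By (4.1) and Theorem 3.3, the lift of $\sigma_j$ exists provided that $\mathcal B_{\mathbf x}$ is compatible with the changes of lifts $h_\bullet\mapsto h_\bullet s_\bullet$. That is, it must intertwine $\phi_{s_W,s_S}\otimes\phi_{s_S,s_E}$ with $\phi_{s_W,s_N}\otimes\phi_{s_N,s_E}$.

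By (2.3) and (3.2), it suffices to check this on $\Delta U$, where it is clear, and on $u\otimes1$ with $u\in\Sigma$ of weight $\gamma$. The first automorphism multiplies $u\otimes1$ by $\gamma(s_W)$. The second multiplies the term $F^jL_{-\gamma}\otimes\operatorname{ad}(E^j)u$ of $\mathcal B(u\otimes 1)$ by
$$\beta_j(s_N)\,\gamma(s_Ws_N)\,(\gamma+\beta_j)(s_N)=\gamma(s_W).$$

Distant generators obviously commute, so for the braid relations we may take $m=3$. A fibre is generated by $\Delta^{(2)}U$ and the elements $w=u\otimes1\otimes1$ and $w'=\Delta u\otimes1$, with $u\in\Sigma$. Both $\mathcal B_1$ and $\mathcal B_2$ fix $\Delta^{(2)}U$. The coproduct identities for $R$ give
$$\mathcal B_2\mathcal B_1w=(\Delta\otimes\mathrm{id})\mathcal B(u\otimes1),\qquad \mathcal B_1\mathcal B_2w'=(\mathrm{id}\otimes\Delta)\mathcal B(u\otimes1).$$
These elements lie in $U^{\otimes3}$. So do $\mathcal B_1w$ and $\mathcal B_2w'$, the latter because $\Delta\Sigma\subset U\otimes\mathbb C\Sigma$. Hence (3.2) applies at each step.

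Now $\mathcal B_2$ fixes $w$ and $\mathcal B_1\mathcal B_2w'$, while $\mathcal B_1$ fixes $w'$ and $\mathcal B_2\mathcal B_1w$. So $\mathcal B_1\mathcal B_2\mathcal B_1$ and $\mathcal B_2\mathcal B_1\mathcal B_2$ agree on $w$ and $w'$. $\square$

The generators used here are modelled on Alekseev's embedding of the graph algebra of a punctured disc (cf. [BR]).

**Remark 4.3.** Descending is unavoidable: $\sigma_1$ is not a birational automorphism of any finite covering of $H\times H$.

To see this, set $g_0=1$, so that $\sigma_1^2(g_1,g_2)=(g_2^{-1}g_1g_2,\ g_2)$. Let $\partial$ be a component of $G\setminus G^0$. The minor defining $\partial$ becomes a square on $H$, so $\mathbb C(H\times H)$ is ramified over $G\times G$ along $\{g_1\in\partial\}$. A finite extension of this field to which $\sigma_1$ lifts would be ramified along all the divisors $\{g_2^{-k}g_1g_2^k\in\partial\}$. These are pairwise distinct, because $\partial$ is not stable under conjugation. This is impossible.

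So the braid action on coverings in [Ga] has to be read as an action by correspondences.

## § 5 Holonomy *R*-matrices and invariants of links

**5.1 Framework.** The programme of this section is due to Kashaev and Reshetikhin [KR3]. For general $\mathfrak g$, they construct in [KR1] holonomy $R$-matrices for generic representations over a formal neighbourhood of the identity, and discuss the resulting invariants of string knots. Analytic continuation is stated there without proof. A global construction for $SL_2$, up to a root of 1, was carried out in [BGPR] and refined in [MR], [Mc].

We now give a global construction for every $G$. The normalization by determinants follows [BGPR], the use of an auxiliary strand follows [KR1] and [BGPR], and the pivotal element is that of [GP].

Let $\ell>1$ and $d=\ell^N$. Let $Z$ be the centre of $U$, and $Z_1$ the image of the centre of $\mathcal U$. Clearly $\mathcal R$ fixes $Z_1\otimes Z_1$. We use the following known facts.

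*(a)* ([DK], [DP]) $Z$ is integrally closed, and the division ring of $U$ has dimension $d^2$ over its centre. So there is a reduced trace $\operatorname{Trd}\colon U\to Z$.

*(b)* ([DKP], [DP]) $Z_1\cong\mathbb C[T/W]$ consists of even elements of weight 0. One has $Z=Z_0\otimes_{Z_0\cap Z_1}Z_1$ and $Z_0\cap Z_1=\pi^*\mathbb C[G]^G$. Explicitly, $\operatorname{Spec}Z=H\times_GY$, where
$$Y=\{(g,\xi)\in G\times T/W\mid \xi^\ell\text{ is the class of the semisimple part of }g\}.$$

*(c)* ([BG]) $U$ is an Azumaya algebra precisely over the smooth locus of $\operatorname{Spec}Z$. A smooth point $(a,\xi)$ thus carries a unique simple module. It has dimension $d$, and $\operatorname{Trd}$ specializes to its trace.

Let $Y^\circ$ be the smooth locus of $Y$. It is stable under conjugation. It is irreducible, since $Z$ is a domain and every conjugacy class meets $G^0$. It contains all points of $Y$ with $g$ regular, by [St]. It also contains $(g,1)$ for every unipotent $g$, because the $\ell$-th power map of $T/W$ is étale at 1.

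Put $\delta=(\ell-1)\rho\in Q$ and $\kappa=L_{2\delta}$, so that $S^2=\operatorname{Ad}\kappa$ on $U$. We write $\doteq$ for equality up to a $d^2$-th root of 1.

**5.2 Labelled diagrams.** Draw diagrams of oriented tangles with all crossings pointing upwards. Call the regions around a crossing $W,S,E,N$. A *labelling* assigns $g_r\in G$ to each region $r$ and a colour $\xi\in T/W$ to each component, subject to two conditions:

- $g_N=g_Wg_S^{-1}g_E$ at positive crossings, and $g_S=g_Wg_N^{-1}g_E$ at negative ones;
- $(g_{r'}g_r^{-1},\xi)\in Y^\circ$ for each edge of colour $\xi$ with $r$ on its left and $r'$ on its right.

The group $G\times G$ acts on labellings by *gauge transformations* $g_r\mapsto g'g_rg''$. A labelling is *admissible* if all $g_r$ lie in $G^0$. Any labelling becomes admissible for $(g',g'')$ in a dense open set.

Given an admissible labelling, choose lifts $h_r\in H$. On each edge choose a representation of $U$ on $V=\mathbb C^d$ with central character $(h_r^{-1}h_{r'},\xi)$. This is possible by (c), since $\pi(h_r^{-1}h_{r'})$ is conjugate to $g_{r'}g_r^{-1}$.

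At a positive crossing, (4.1) gives a point $\mathbf x\in X$, and $\mathcal R_{\mathbf x}$ induces an automorphism of $\operatorname{End}(\mathbb C^d\otimes\mathbb C^d)$. This automorphism is $\operatorname{Ad}\mathsf R$ for a matrix $\mathsf R$ of determinant 1, unique up to $\doteq$. We call $\mathsf R$ the *holonomy $R$-matrix*. Assign to the crossing the $U$-linear map $c=\text{flip}\circ\mathsf R$. To a negative crossing assign the inverse of the map obtained by exchanging $S$ and $N$.

Downward edges carry dual modules. To cups and caps assign the canonical maps $V^*\otimes V\to\mathbb C\to V\otimes V^*$, and the maps $v\otimes f\mapsto f(\kappa v)$ and $1\mapsto\sum e_j^*\otimes\kappa^{-1}e_j$. Closing the last strand on the right then gives the partial trace $\operatorname{ptr}(F)=\operatorname{tr}_{\rm last}\big((1\otimes\kappa)F\big)$.

For a $(1,1)$-tangle diagram $\mathcal D$, use the same representation at both ends. By Schur's lemma the resulting map is a scalar $\langle\mathcal D\rangle$. Up to $\doteq$, it is independent of the choices:

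- two representations on an edge are conjugate by an element of $SL_d$, which cancels;
- by the proof of Theorem 4.2, a change of lifts is absorbed by the $\phi_{s,t}$, which fix $\kappa$ and $Z_1$.

Locally in the classical topology, all the choices can be made continuously, by (c) and because $SL_{d^2}\to PGL_{d^2}$ is a covering. So $\langle\mathcal D\rangle^{d^2}$ is a continuous function of the admissible labelling.

**Lemma 5.3.** *The map $\tau(u)=\operatorname{Trd}(\kappa u)$ commutes with $\operatorname{ad}(\mathcal U^{res})$.*

*Proof.* For $x\in U$, cyclicity of the trace and $S^2=\operatorname{Ad}\kappa$ give $\tau(\operatorname{ad}(x)u)=\epsilon(x)\tau(u)=\operatorname{ad}(x)\tau(u)$. It remains to treat the two operators (2.1), divided by $q-\varepsilon$, on a weight vector $u$.

Let $\partial_J$ be the derivation of $U$ induced by $[J^\ell,\cdot\,]/(q-\varepsilon)$. It commutes with $\operatorname{Trd}$. Indeed, $d\operatorname{Trd}$ is the trace of left multiplication on the division ring over its centre, and a derivation acts on the matrices of these multiplications entrywise, up to a commutator.

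Let $\Phi=\mathsf l^\ell-\mathsf r^\ell+(q-\varepsilon)\Psi\in\mathcal O[\mathsf l,\mathsf r]$ be homogeneous of degree $\ell$. Then $\Phi/(q-\varepsilon)$ induces the operator $\partial_J+\Psi$ on $U$, and
$$\operatorname{Trd}\circ(\partial_J+\Psi)=(\partial_J+k_\Phi J^\ell)\circ\operatorname{Trd},\qquad k_\Phi=\frac{\Phi(1,1)}{q-\varepsilon}\Big|_{q=\varepsilon}.$$
On $Z$, the operator $\partial_J+\Psi$ itself equals $\partial_J+k_\Phi J^\ell$.

Moving $\kappa$ past the first, resp. second, product in (2.1) replaces $\mathsf l$ by $q_i^{2\ell-2}\mathsf l$, resp. $q_i^{2-2\ell}\mathsf l$. So we must show that this substitution preserves $k_\Phi$ whenever $\tau(u)\neq0$. In that case $\ell\mid m$, since $\tau(u)$ is central and has the weight of $u$.

For $E_i$, the values of $\Phi(1,1)$ before and after the substitution are
$$\prod_{s=0}^{\ell-1}(1-q_i^{m+2s})\qquad\text{and}\qquad q_i^{\ell(2\ell-2)}\prod_{s=0}^{\ell-1}(1-q_i^{m-2s}).$$
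For $F_i$ they are $\prod_s(q_i^{-m+2s}-1)$ and $\prod_s(q_i^{-m-2s}-1)$. In each pair the factor with $s=0$ is common and vanishes at $\varepsilon$. In all four expressions the remaining factors have product $\ell$ at $q=\varepsilon$. $\square$

**Proposition 5.4.** *For all admissible labellings:*

*(i) $\operatorname{ptr}\big(c^{\pm1}(f\otimes1)c^{\mp1}\big)=\operatorname{tr}(\kappa f)\cdot\mathrm{id}$ for every linear map $f$;*

*(ii) $c_1c_2c_1\doteq c_2c_1c_2$, each factor being taken at its own crossing.*

*Proof.* (i) By (2.3), $f$ is the image of a finite element $u$. By (2.2) and Lemma 5.3,
$$(\tau\otimes\mathrm{id})\mathcal R(u\otimes1)=\mathcal R(\tau u\otimes1),\qquad(\mathrm{id}\otimes\tau)\mathcal R^{-1}(1\otimes u)=\mathcal R^{-1}(1\otimes\tau u).$$
The left sides lie in $A$, so (3.2) lets us evaluate both identities on the modules. Since $\tau u$ acts as the scalar $\operatorname{tr}(\kappa f)$, we obtain (i).

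(ii) By Theorem 4.2 the two sides differ by a scalar $\zeta$. Taking determinants gives $\zeta^{d^3}=1$. As in 5.2, $\zeta^{d^2}$ is independent of choices and continuous in the labelling. The admissible labellings form an open subset of the irreducible variety $G\times(Y^\circ)^3$. Hence $\zeta^{d^2}$ is constant.

Take all $h_r$ and all colours equal to 1. Each edge then carries the Steinberg module, which is the specialization of the Weyl module of highest weight $\delta$. On the tensor square of that Weyl module, $R$ acts over $\mathcal O$ and satisfies the Yang–Baxter equation. Its determinant is 1, because $\Theta$ is unipotent and the weights sum to 0. By (3.2), applied to $\Sigma\otimes1$ and $\Delta U$, its specialization is a choice of $\mathsf R$. So $\zeta^{d^2}=1$. $\square$

**Lemma 5.5.** *Let $\mathcal D$ be obtained from a braid on $m$ strands by closing all strands but the first on the right. Gauge equivalent admissible labellings give the same $\langle\mathcal D\rangle$ up to $\doteq$.*

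*Proof.* Let $F$ be the operator of the braid, labelled by $(g_r)$. Let $g''$ be regular, with all $g_rg''\in G^0$. Add a strand on the right, with new region labelled $g_mg''$ and with any compatible colour.

The operator $C=c_1\cdots c_m$ moves this strand to the left. It turns the labels $(g_0,\dots,g_m,g_mg'')$ into $(g_0,g_0g'',\dots,g_mg'')$. While the strand slides across the braid, only the labels $g_r$ and $g_rg''$ occur. So Proposition 5.4(ii) gives
$$C(F\otimes1)C^{-1}\doteq1\otimes F'',$$
where $F''$ is the operator of the labelling $(g_rg'')$.

By Proposition 5.4(i), $\operatorname{ptr}\big(c_m(F\otimes1)c_m^{-1}\big)=\operatorname{ptr}(F)\otimes1$. Applying $\operatorname{ptr}$ a total of $m-1$ times shows that $F$ and $F''$ give the same scalar up to $\doteq$.

The same argument with negative crossings and new label $g'g_m$ treats $(g'g_r)$. This proves the claim for a dense set of pairs $(g',g'')$. Continuity gives the rest. $\square$

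**Lemma 5.6.** *For any admissible labelling of a right curl, $\operatorname{ptr}(c^{\pm1})\doteq\mathrm{id}$.*

*Proof.* Here $g_N=g_S$ and $g_E=g_Sg_W^{-1}g_S$, so the admissible labellings form an open subset of $G\times Y^\circ$. By continuity we may assume that $g_Sg_W^{-1}$ is semisimple. By Lemma 5.5 we may then take $h_W=1$, $h_S=h_N=\mathbf t$ and $h_E=\mathbf t^2$, where $\mathbf t=(t,t^{-1})$ with $t\in T$.

All edges now carry one module $V$, on which the $x_\alpha,y_\alpha$ vanish. Thus $V$ has a highest weight vector $v$. Having dimension $d$, it is the baby Verma module, with basis $\prod\bar F_\alpha^{k_\alpha}v$, $0\le k_\alpha<\ell$.

Grade $V$ by $Q$, with $v$ in degree $\delta$. The degrees are symmetric about 0, and the lowest is $-\delta$. On $V_\gamma$ the element $L_\mu$ acts by $\chi(\mu)\varepsilon^{(\mu,\gamma)}$, for some character $\chi$ of $P$. The operator
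$$\Pi_V=\chi(-\gamma-\gamma')\,\varepsilon^{-(\gamma,\gamma')}\quad\text{on }V_\gamma\otimes V_{\gamma'}$$
has determinant 1 and implements $\mathcal R^{(0)}$.

The whole of $\widehat A$ acts on the graded space $V\otimes V$. Its subalgebra $\mathbb C[X]$ acts through the point where all $\theta_\mu=1$, which is our crossing $(\mathbf t,\mathbf t;\mathbf t,\mathbf t)$. So $\mathsf R$ implements the series $\mathcal R$.

Consequently, conjugation by $\mathsf R\Pi_V^{-1}$ changes each homogeneous endomorphism only by terms of higher degree. The lowest component of $\mathsf R\Pi_V^{-1}$ is therefore central, hence a scalar. Taking determinants gives
$$\mathsf R\doteq(1+\text{terms of positive degree})\,\Pi_V .$$

Now $\operatorname{ptr}(\text{flip}\circ(f\otimes f'))=f'\kappa f$ and $\operatorname{ptr}((f\otimes f')\circ\text{flip})=f\kappa f'$. An $f$ of positive degree kills $V_\delta$, and its image has no component in $V_{-\delta}$. So only $\Pi_V$ contributes if we compute the scalar $\operatorname{ptr}(c)$ on $V_\delta$ and the scalar $\operatorname{ptr}(c^{-1})$ on $V_{-\delta}$. We find
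$$\operatorname{ptr}(c^{\pm1})\doteq\chi(-2\delta)\varepsilon^{\mp(\delta,\delta)}\cdot\chi(2\delta)\varepsilon^{\pm2(\delta,\delta)}=\varepsilon^{\pm(\delta,\delta)}\doteq1.\qquad\square$$

**5.7 From representations to labellings.** Let $L\subset S^3$ be an oriented link with a marked component, and let $\psi\colon\pi_1(S^3\setminus L)\to G$ be a homomorphism. Cut the marked component to get a $(1,1)$-tangle diagram $\mathcal D$.

Put the base point above the diagram. Let $\gamma_r$ be the loop that goes down through the region $r$ and returns through the leftmost region. Then $\gamma_{r'}\gamma_r^{-1}$ is the meridian of an edge between $r$ and $r'$, and the crossing conditions of 5.2 are Dehn's relations among the $\gamma_r$.

Suppose each component has a colour $\xi$ with $(\psi(\text{meridian}),\xi)\in Y^\circ$. Then $g_r=\psi(\gamma_r)$ is a labelling of $\mathcal D$. Such colours exist whenever every meridian has regular or unipotent image. No other condition is placed on $\psi$.

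**Theorem 5.8.** *Let $G$ be any simply connected complex semisimple group. Computed in any admissible gauge, and taken up to $\ell^{2N}$-th roots of 1, the number $\langle\mathcal D\rangle$ depends only on the isotopy class of the marked coloured link together with the conjugacy class of $\psi$. No framing is needed. For trivial $\psi$ and colours 1, it is the Reshetikhin–Turaev invariant of the $(1,1)$-tangle coloured by the Steinberg module.*

*Proof.* An isotopy of marked links can be modified, by sliding and rotating along the marked component, so that it fixes a ball around the cut point. This preserves the conjugacy class of the transported representation.

By Turaev's theorem ([Tu]; [Ka, XII.2]), an isotopy of oriented tangles decomposes into changes of height of distant pieces and the following moves:

1. cancelling a cup against a cap;
2. exchanging the two ways of turning a crossing upside down;
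3. the second Reidemeister move for parallel strands;
4. the braid relation;
5. removing a right curl;
6. the second Reidemeister move for antiparallel strands.

The representation labels all the intermediate diagrams, and each move leaves the surrounding labels unchanged. Only finitely many labels occur, so a generic gauge makes all these labellings admissible.

Moves 1 and 3 hold by construction. Move 2 holds because $c$ commutes with $\kappa\otimes\kappa$. Moves 4 and 5 are Proposition 5.4(ii) and Lemma 5.6.

For move 6, remove the arbitrary map $f$ from the diagram of Proposition 5.4(i). The resulting identity says that the composite of two sideways crossings bounding a clockwise bigon is the identity, whichever strand lies on top. These are maps between spaces of the same dimension $d^2$. So the composite in the opposite order, which is the anticlockwise bigon, is the identity too.

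Thus isotopic diagrams have the same value in a generic gauge. By Alexander's theorem, $\mathcal D$ is isotopic to a partially closed braid. By Lemma 5.5, its generic value is therefore independent of the gauge. By continuity, this is its value in every admissible gauge. Conjugating $\psi$ is a gauge transformation, so invariance follows.

The last assertion follows from the choice of $\mathsf R$ made in the proof of Proposition 5.4(ii). $\square$

**Remark 5.9.** For knots the marking is vacuous. The theorem applies, for instance, to a lift of the holonomy of a hyperbolic knot composed with the principal homomorphism $SL_2\to G$.

Two refinements known for $SL_2$ are not proved here in higher rank: independence of the marked component after multiplying by a modified dimension [BGPR], and removal of the root of 1 by means of logarithmic data ([MR], [Mc]).
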